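# Two coupled oscillators near double resonance: singular points and metamorphoses of the exact resonance curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a periodically driven oscillator carrying a tuned, weakly damped absorber with cubic stiffness and cubic friction. For small mass ratio we derive an amplitude equation that holds for the true periodic solutions, with no harmonic discarded. Its resonance curves have at most seven singular points over all forcing levels, and at most six if the cubic friction is dissipative. Both bounds are attained. We determine all triple points, in closed form to leading order, and prove that each has type $D_4$ or $D_5$. We also exhibit points of types $A_5$ and $D_5$ that the physical parameters unfold versally. In particular, there are exact resonance curves with three self-intersections.

## 1 Introduction

A dynamic vibration absorber is a small mass $m_2$ attached to a driven mass $m_1$. If the main mass has a linear suspension and $y=x_2-x_1$, the motion obeys

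$$
m_1\ddot x_1+\nu_1\dot x_1+\alpha_1x_1+V(\dot y)+R(y)=f_0\cos\omega t,\qquad m_2\ddot x_2-V(\dot y)-R(y)=0. \tag{1}
$$

We take $R=-\alpha_ey-\gamma_ey^3$ and $V=-\nu_e\dot y+\lambda_e\dot y^3$.

Kyzioł and Okniński [1] applied the Krylov–Bogoliubov–Mitropolsky (KBM) method to (1) and studied the resulting amplitude profile as an algebraic curve. They found numerically four singular points at different forcing levels, a profile with two self-intersections, and one *triple point*, where all derivatives of order at most two vanish. They returned to degenerate points in [2], and in [3] computed a bifurcation set and a cusp for an approximate second-order equation.

Detached resonance curves (isolas) of related systems were studied in [4, 5]. Cirillo et al. [6] showed that a point of type $A_2$ organizes such curves for a nonlinear absorber. Sarkar [7] recently located births of pairs of hysteresis points from the phase of the linear response. These works rest on asymptotic or truncated harmonic expansions, checked numerically. Rigorous results on response curves are available near a forced Hopf bifurcation [8] and near a single mode [9].

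Our aim is to analyse the singular points of the true periodic solutions of (1). We work in the tuned regime: the mass ratio is of order $\varepsilon^2$, and the dampings and detunings are of order $\varepsilon$. For small $\varepsilon$ we prove the following.

1. There are at most seven singular points over all forcing levels, and at most six for dissipative cubic friction. Both bounds are sharp (Theorem 1).
2. Every triple point has type $D_4$ or $D_5$. For dissipative cubic friction it has type $D_4$ and a single real branch (Theorem 2).
3. Both real forms of $D_4$ occur, and so does $D_5$. Without cubic friction there are exactly three triple points (Theorem 3).
4. A versally unfolded $A_5$ point occurs. Near it lie curves with three self-intersections, and curves with two isolas that both carry stable oscillations (Theorem 4).

To our knowledge, singular points of codimension five have not been found before for this system, even in an approximate profile.

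Section 2 recalls the equation of internal motion and fixes the scaling. Section 3 derives the exact amplitude equation. Section 4 counts its singular points and solves the equations for triple points. Section 5 determines the types and the metamorphoses, and Section 6 discusses the limits of the results.

## 2 Exact equation for internal motion

After elimination of $x_1$ and rescaling, (1) becomes [1]

$$
\mathcal L(\partial_\tau)\left(z''+hz'-bz'^3+z+z^3\right)+\kappa(H\partial_\tau+a)z''=\sqrt J\,\Omega^2\cos\Omega\tau,\qquad \mathcal L(s)=s^2+Hs+a. \tag{2}
$$

Here $z\propto y$, $\kappa=m_2/m_1$, $h$ and $H$ are the linear dampings, $a$ is the squared ratio of the natural frequencies, and $J\propto f_0^2$. The coefficient $b$ is proportional to $\lambda_e$, and the cubic friction is dissipative for $b\le0$.

Let $A$ be the amplitude of the first harmonic of $z$. We set

$$
H=\varepsilon,\quad h=\varepsilon\eta,\quad \kappa=\varepsilon^2k,\quad a=1-\varepsilon d,\quad J=\tfrac43\varepsilon^5f,\quad \Omega^2=a-\varepsilon X,\quad A^2=\tfrac43\varepsilon Y. \tag{3}
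$$

For given $\varepsilon$ there are five control parameters: $\eta,k,f>0$ and $b,d\in\mathbb R$. Resonance curves lie in the half-plane $Y>0$.

Throughout, $\mathcal K$ is an arbitrary fixed compact set of values of $(X,Y,\eta,k,d,b,f)$ with $Y,\eta,k,f>0$. "Small $\varepsilon$" means $\varepsilon<\varepsilon_0(\mathcal K)$.

## 3 Nonlinear resonances via the Lyapunov–Schmidt method

Put $\zeta=X+i$, $c=1-ib$, and

$$
Z=X+d+i\eta-\frac k\zeta,\qquad G=\zeta\,(Z+cY),\qquad F=Y|G|^2. \tag{4}
$$

Then $F$ is a polynomial, cubic in $Y$. The following reduction is of a standard kind; compare [8].

**Proposition 1.** *There is a function $F_\varepsilon(X,Y;\eta,k,d,b)$, analytic in all variables including $\varepsilon$, with $F_0=F$ and the following property. For small $\varepsilon>0$, equation (2) has a $2\pi/\Omega$-periodic solution of $C^1$-norm $O(\sqrt\varepsilon)$ and amplitude $A$ if and only if*

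$$F_\varepsilon(X,Y)=f. \tag{5}$$

*This solution is unique, and $z=A\cos(\Omega\tau+\varphi)+O(\varepsilon^{3/2})$.*

*Proof.* Write $z=\sqrt\varepsilon\,u$ and $u=\alpha\cos\theta+v(\theta)$, where $\theta=\Omega\tau+\varphi$, $\alpha^2=4Y/3$, and $v$ has no first harmonic. Let

$$\mathcal P(s)=\mathcal L(s)(s^2+hs+1)+\kappa(Hs+a)s^2,\qquad \mathcal N(u)=u^3-b\Omega^3u_\theta^3 .$$

Equation (2) reads

$$\mathcal P(\Omega\partial_\theta)u+\varepsilon\mathcal L(\Omega\partial_\theta)\mathcal N(u)=\tfrac2{\sqrt3}\varepsilon^2\sqrt f\,\Omega^2\cos(\theta-\varphi).$$

We have $\mathcal P(in\Omega)=(1-n^2)^2+O(\varepsilon(1+n^4))$. Define $\mathcal R$ to multiply the $n$-th harmonic by $\mathcal L(in\Omega)/\mathcal P(in\Omega)$ for $n\ne\pm1$, and by zero for $n=\pm1$. This operator gains two Sobolev derivatives and is analytic in the parameters. The harmonics $n\neq\pm1$ give

$$v=-\varepsilon\,\mathcal R\,\mathcal N(\alpha\cos\theta+v).$$

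This equation contains neither $f$ nor $\varphi$. It forces $v=O(\varepsilon)$ in $H^2$ whenever $u$ is bounded in $C^1$. By the implicit function theorem it has a unique small solution, which is analytic in all variables and odd in $\alpha$.

The complex amplitude of the first harmonic of $\mathcal N(u)$ is therefore $\alpha(cY+O(\varepsilon))$, with a remainder analytic in $Y$. Moreover,

$$\mathcal L(i\Omega)=\varepsilon(\zeta+O(\varepsilon)),\qquad \mathcal P(i\Omega)=\varepsilon^2(\zeta Z+O(\varepsilon)).$$

So the first harmonic of the equation is $\sqrt Y\,G_\varepsilon=\sqrt f e^{-i\varphi}$, with $G_\varepsilon$ analytic and $G_0=G$. Its modulus gives (5) with $F_\varepsilon=Y|G_\varepsilon|^2$, and its argument determines $\varphi$. ∎

Setting $v=0$ in this proof gives the KBM profile of [1]. That profile is another analytic perturbation of $F=f$, so our statements about singular points hold for it too.

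Stability is governed by the monic quartic given, for real $\lambda$, by

$$
\Pi(\lambda)=\left|(\zeta+i\lambda)(X+d+i\eta+i\lambda+2cY)-k\right|^2-\left|cY(\zeta+i\lambda)\right|^2 .
$$

Note that $\Pi(0)=\partial_YF$.

**Lemma 1.** *Suppose that, at a point of $F=f$, the polynomial $\Pi$ has a simple zero root and three roots with negative real part. Suppose also that $\partial_YF$ has nonzero gradient there with respect to $(X,Y,\eta,k,d,b)$. Then near this point, for small $\varepsilon>0$, the periodic solution is asymptotically stable where $\partial_YF_\varepsilon>0$ and unstable where $\partial_YF_\varepsilon<0$.*

*Proof.* Denote the first bracket in (2) by $\varepsilon^{3/2}w$. Then

$$u''+u=\varepsilon(w-\eta u'+bu'^3-u^3),\qquad w''+w=\varepsilon\left(dw-w'+ku+\tfrac2{\sqrt3}\sqrt f\cos\Omega\tau\right)+O(\varepsilon^2).$$

Put $(u,w)=\frac2{\sqrt3}\operatorname{Re}\left((U,B)e^{i\Omega\tau}\right)$. In the slow time $\varepsilon\tau/2$, the averaged system is

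$$i\dot U+(X+d+i\eta+c|U|^2)U=B,\qquad i\dot B+\zeta B-kU=\sqrt f .$$

Its linearization $\mathsf M_0$ at the equilibrium with $|U|^2=Y$ has characteristic polynomial $\Pi$. The monodromy matrix is $\mathsf M=I+\pi\varepsilon(\mathsf M_0+O(\varepsilon))$, with analytic remainder. Thus three multipliers lie inside the unit circle. The fourth is real, close to 1, and less than 1 exactly when $\det(I-\mathsf M)>0$.

This determinant vanishes exactly when the variational equation has a periodic solution. By the reduction above, that happens exactly when the map $U\mapsto UG_\varepsilon(|U|^2)$ has zero Jacobian. The Jacobian equals $\partial_YF_\varepsilon$.

So $(\pi\varepsilon)^{-4}\det(I-\mathsf M)$ and $\partial_YF_\varepsilon$ have the same zeros. Both are $C^1$-close to $\partial_YF$, whose gradient is nonzero. Hence they have the same sign. ∎

## 4 General properties of the function $A(\Omega)$

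The singular points of (5) are the critical points of $F_\varepsilon$ at level $f$. We use the real normal forms

$$A_n:\ \pm y^2\pm s^{n+1},\qquad D_4^\pm:\ s^2y\pm y^3,\qquad D_5:\ \pm(s^2y+y^4).$$

The subscript is the Milnor number. The curve $D_4^+$ has one real branch and $D_4^-$ has three. We need three standard facts [10, 11].

**(S1)** Under a small holomorphic perturbation, an isolated critical point splits into critical points with the same total Milnor number.

**(S2)** An isolated critical point with nonzero Hessian matrix has type $A_n$. A triple point with Milnor number 4 or 5 has type $D_4$ or $D_5$, respectively. A triple point $y^3+p(s)y+q(s)$ has Milnor number $\operatorname{ord}(4p^3+27q^2)-2$.

**(S3)** A family is *versal* at a critical point if its parameter derivatives span the local algebra. Equivalently, its jet extension is transversal to the orbit of the singularity. Every small deformation of the germ then occurs in the family, up to a change of coordinates. By transversality, nearby families have a versally unfolded point of the same type.

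### 4.1 The number of singular points

For later use put $D=(Y+d)/2$, $\xi=X+D$, $\beta=\eta-bY$ and $\Delta=D^2+k$. Then

$$F=Y\left[(\xi^2-\Delta-\beta)^2+\big((1+\beta)\xi+(1-\beta)D\big)^2\right]. \tag{6}$$

For $\eta=1$ and $b=0$ this reduces to

$$F=Y(\xi^2+1-\Delta)^2+4Y\Delta . \tag{7}$$

**Theorem 1.** *For small $\varepsilon$ and fixed $\eta,k,d,b$, the Milnor numbers of the singular points in $\mathcal K$, summed over all levels $f$, total at most 7. If $b\le0$, they total at most 6. For suitable $\mathcal K$, both bounds are attained by nondegenerate points.*

*Proof.* We treat $F=YG\bar G$ as a polynomial on $\mathbb C^2$, where the bar conjugates coefficients. Put $E_1=\partial_X(G\bar G)$ and $E_2=\partial_YF$.

*Step 1: $E_1$ and $E_2$ have no common factor.* A common factor would be a repeated factor of $F-f$ for some $f\in\mathbb C$. For $f=0$ this is impossible, because $Y$, $G$ and $\bar G$ are distinct irreducible polynomials.

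For $f\ne0$, setting $Y=0$ shows that the factorization would have the form

$$F-f=(1+a_1(X)Y)^2(-f+a_2(X)Y).$$

The coefficient of $Y^3$ gives $a_1^2a_2=|c|^2(1+X^2)$, so $a_1$ is constant and $\deg a_2=2$. The coefficient of $Y$ then has degree 2. But it equals $|G(X,0)|^2$, which has degree 4.

*Step 2: the count for $b\ne0$.* The polynomials $E_1$ and $E_2$ have degrees 3 and 4, so they meet in 12 projective points, counted with multiplicity. Both are quadratic in $Y$, so the point at infinity on the $Y$-axis absorbs at least two intersections.

The resultant of $G$ and $\bar G$ in $Y$ is a cubic in $X$ with leading coefficient $\pm2ib$. Their leading coefficients in $Y$ have no common zero, so $G=\bar G=0$ has three solutions with multiplicity. Since $E_1$ and $E_2$ lie in the ideal $(G,\bar G)$, these solutions absorb at least three more intersections.

Thus the critical points with $F\ne0$ have total Milnor number at most 7.

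*Step 3: for $b\ne0$ there is a real critical point with $bY>0$ and $|F|\ge\eta^3/(8|b|)$.* The function $\operatorname{Re}Z+b^{-1}\operatorname{Im}Z$ of $X$ takes all real values. Hence $G$ has a real zero, at which $bY=\operatorname{Im}Z>\eta$. Every path from this zero to the line $Y=0$ crosses the line $bY=\eta/2$. There $|G|\ge\eta/2$, so $|F|\geq\eta^3/(8|b|)$.

Apply the mountain pass theorem [12] to the $C^1$ function that equals $F^2$ for $bY>0$ and zero elsewhere. It remains to check the Palais–Smale condition. Since $b\neq0$, we have $|G|/|\zeta|\to\infty$ as $(X,Y)\to\infty$. Along an unbounded sequence with $F$ bounded we therefore have $Y\to0$, and

$$\partial_YF=|G|^2+2Y\operatorname{Re}(\bar Gc\zeta)\to\infty .$$

This verifies the condition.

*Step 4: the bounds.* For $b<0$, Step 3 leaves a total of at most 6 in the region $\operatorname{Re}Y>0$, $F\neq0$. By (S1), the same holds for $b=0$. If either bound failed along a sequence $\varepsilon\to0$, compactness and (S1) would make it fail for $F$.

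*Step 5: sharpness.* In (7) take $k=2$ and $d=-6$. There are four critical points with

$$\xi^2=\Delta-1,\qquad 3Y^2-24Y+44=0,$$

and two with

$$\xi=0,\qquad 5Y^2-36Y+48=0 .$$

All six are real, with $Y>0$ and $F>0$. By the bound they are nondegenerate, so they persist for small $b$ and $\varepsilon$.

For small $b>0$, Step 3 gives a further point at a level at least $1/(8b)$, which is distinct from these six. It too is nondegenerate by the bound, and persists for small $\varepsilon$. ∎

### 4.2 Equations for triple points

We now solve, for $F-f$, the six equations that define the degenerate point of [1]. Since $\operatorname{Im}Z>0$, we may write $-Z/c=\sqrt3Re^{i\psi}$ with $R>0$. Substituting $Y=R\left(y+\frac2{\sqrt3}\cos\psi\right)$ gives

$$F-f=|c\zeta|^2R^3\,(y^3+py+q),$$

where

$$p=1-2\cos2\psi,\qquad q=\Phi(\psi)-\frac f{|c\zeta|^2R^3},\qquad \Phi=\tfrac{2\sqrt3}9(3\cos\psi-2\cos3\psi).$$

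A triple point at $X=X_0$ means that $y=0$, that $p$ vanishes to order at least two, and that $q$ vanishes to order at least three.

The conditions $y=p=0$ and $Y>0$ give $\psi=\pm\pi/6$ and $Y=R$. This is the classical phase criterion for the onset of jumps; see [7] and its references. Put $\gamma=\pm\sqrt3$ with the sign of $\psi$, and put $j=i\gamma$, so that $j^2=-3$. In this section and in Section 5.1 we write complex numbers as $w=w_1+jw_2$ with $w_1,w_2$ real.

The conditions $y=p=q=0$ then determine $Y$, $b$ and $f$:

$$\frac1{cY}=-\frac{3+j}{2Z},\qquad f=|c\zeta|^2Y^3. \tag{8}$$

Introduce

$$x=X_0/\gamma,\qquad \rho=1+3x^2,\qquad \ell=x-j/3,\qquad X=X_0+\rho s/\gamma .$$

Then $\zeta=\zeta_0(1+\ell s)$. With primes denoting $s$-derivatives at $s=0$,

$$Z'=\frac\rho\gamma+\frac{k\gamma\ell^2}\rho,\qquad Z''=-\frac{2k\gamma\ell^3}\rho,\qquad Z'''=-3\ell Z'',\qquad Z''''=12\ell^2Z''. \tag{9}$$

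Let

$$g=\log(Z/Z(X_0)),\qquad K=3(g_1+g_2)+2\log|1+\ell s| .$$

The deviation $\delta=|\psi|-\pi/6$ equals $\sqrt3g_2$. We have

$$p=2\sqrt3\,\delta+O(\delta^2),\qquad \log\Phi=\sqrt3\,\delta-2\delta^2+O(\delta^3).$$

The remaining three conditions are therefore $g_2'=K'=K''=0$. The first is the phase tangency used in [7]. When all three hold,

$$p=6g_2+O(s^4),\qquad q=K-6g_2^2+O(s^5). \tag{10}$$

The first four derivatives of $\log|1+\ell s|$ are

$$x,\qquad \tfrac13-x^2,\qquad 2x^3-2x,\qquad -6x^4+12x^2-\tfrac23 .$$

Put $r=Z''/Z\neq0$ and $e=10x^2-2$. The three conditions become $Z'/Z=-2x/3$ and $r_1+r_2=e/9$. Thus, for some real $m$,

$$r=\frac{e-m+jm}9,\qquad \frac{\rho^2}{3k}=\frac{4x\ell^3}{3r}-\ell^2, \tag{11}$$

where the second equation comes from (9). The $j$-component of its right-hand side is $4x\Gamma/(243|r|^2)$, with

$$\Gamma(x,m)=2m^2+(1-x^2)(1+9x)m+8x^2(1-5x^2).$$

This component must vanish because $k$ is real. Finally, (9) gives $r=\frac43x\ell+2\ell\rho/(\gamma Z)$, whence

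$$\frac1Z=\frac\gamma{6\rho^2}\left[-2x(x^2+3)-(1+x)m-\frac j3M\right],\qquad M=(1-3x)m+2(1-5x^2). \tag{12}$$

**Proposition 2.** *The triple points of $F=f$ correspond to the real solutions of*

$$x\,\Gamma(x,m)=0 \tag{13}$$

*for which the following recipe gives $k,\eta,Y>0$. Compute $k$ from (11), $Z$ from (12), $d+i\eta=Z-X_0+k/\zeta_0$, and $Y,b,f$ from (8). The six defining equations have rank 6 wherever $x\Gamma$ has nonzero gradient. At every triple point,*

$$M>0,\qquad \operatorname{sign}b=\operatorname{sign}\big[(1-x)(m-m_0)\big],\qquad m_0=x^2-4x-1. \tag{14}$$

*Proof.* The steps above are reversible. They are also nonsingular. Equations (8) eliminate $Y,b,f$, and $(x,k,r)$ are local coordinates in place of $(X,k,d,\eta)$. Two of the remaining equations eliminate $r_1$ and $k$, which leaves (13). This proves the statement about the rank.

By (12), $\operatorname{Im}(1/Z)=-M/(6\rho^2)$, and this must be negative. By (8) and (12),

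$$\frac b{|c|^2Y}=\frac{(1-x)(m-m_0)}{2\rho^2}. \qquad ∎$$

## 5 Analytical results

### 5.1 Types of singular points

**Theorem 2.** *For small $\varepsilon$, every singular point in $\mathcal K$ has type $A_n$ with $n\le7$, $D_4^\pm$, or $D_5$. If $b\le0$, only $A_n$ with $n\le6$ and $D_4^+$ are possible.*

*Proof.* Double points are covered by Theorem 1 and (S2). As $\varepsilon\to0$, triple points of $F_\varepsilon$ accumulate only at triple points of $F$. The Milnor number cannot drop in the limit, and the sign of a nonzero discriminant is stable. So it suffices to treat the triple points of $F$.

*Step 1: the expansion.* From (9) and $g'=-2x/3$ we get

$$g''=r-\tfrac49x^2,\qquad g'''=(j-x)r-\tfrac{16}{27}x^3,\qquad g''''=\left(\tfrac{28}3x^2-4-\tfrac{16}3xj\right)r-3r^2-\tfrac{32}{27}x^4 .$$

The sum of the two components is $e/9$ for $r$, $(e-4m)/9$ for $jr$, and $(e^2-4m^2)/81$ for $r^2$. Hence (10) gives

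$$p=\frac m3s^2+\frac{e-(1+x)m}9s^3+\dots,\qquad q=\frac{-Ns^3+Qs^4}{27}+\dots,$$

where

$$N=6m+5x^3-15x^2+15x+3,\qquad Q=8xm+5x^4-20x^3+10x^2+4x+1 .$$

Therefore $27(4p^3+27q^2)=\Lambda s^6+\Lambda_1s^7+\dots$, with

$$\Lambda=4m^3+N^2,\qquad \Lambda_1=4m^2\big(e-(1+x)m\big)-2NQ .$$

By (S2), the type is $D_4^+$ if $\Lambda>0$, $D_4^-$ if $\Lambda<0$, and $D_5$ if $\Lambda=0\ne\Lambda_1$.

*Step 2: $\Lambda$ and $\Lambda_1$ do not both vanish.* Suppose $\Lambda=0$. Then $m=-n^2$ and $N=2n^3$ for some real $n$.

If $n=0$, then (13) gives $x=0$ or $5x^2=1$. In these cases $N=3$ or $N=16x$, a contradiction. So $n\ne0$.

Put $\omega=1-x$. The equation $N=2n^3$ becomes

$$2(n-1)(n+2)^2=-5\omega^3. \tag{15}$$

Also $\Lambda_1=4n^3C$, where

$$C=2n(n+2)^2-\omega(n+2)^2(n+4)+10\omega^2(n+2)-5\omega^4 .$$

If $\omega=0$, then either $n=1$ and $C=18$, or $n=-2$ and $M=0$. The second case is excluded by (14).

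If $\omega\ne0$, put $t=(n+2)/\omega\ne0$ and $T=2t^3+5$. Equation (15) gives $\omega=6t^2/T$ and $n=(2t^3-10)/T$. Substituting,

$$C=\frac{144\,t^6\,(2t^2-5t+5)\,(t^4-5t^3+10t-5)}{T^4}.$$

The quadratic factor has no real root. So $C=0$ would make $t$ a root of the quartic, which is an Eisenstein polynomial at 5.

Extend the 5-adic valuation to $\mathbb Q(t)$, normalized by $\operatorname{val}t=1$ and $\operatorname{val}5=4$. Then $\operatorname{val}T=3$, $\operatorname{val}x=-1$ and $\operatorname{val}m=0$. The three terms of $\Gamma$ have valuations $0$, $-3$ and $-2$. The smallest occurs only once, so $x\Gamma\ne0$. This contradicts (13).

*Step 3: $b\le0$ implies $\Lambda>0$.* We use (14) and the identities

$$M=(1-3x)(m-m_0)+(1-x)\rho,$$

$$\Gamma=2(m-m_0)^2-(1+3x)(3-2x+3x^2)(m-m_0)+(1+3x)(1-x^2)\rho. \tag{16}$$

If $x=0$, then (14) gives $-2<m\le-1$. Hence $\Lambda=4m^3+9(2m+1)^2\ge m^2(4m+9)>0$.

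If $x\ne0$, then $\Gamma=0$, and there are four cases.

- For $x>1$ we have $m\ge m_0$, so $M<0$, which is impossible.
- For $x=1$ we have $m=\pm4$, so $M=-2m-8\le0$, which is impossible.
- For $-\frac13<x<1$ we have $m\le m_0$, so $\Gamma>0$ by (16), which is impossible.
- For $x\le-\frac13$ we claim that $m>0$. If $5x^2\ge1$, this follows from $M>0$. If $5x^2<1$, then $(1-x^2)(1+9x)<0$, so $\Gamma>0$ for every $m\le0$.

In the only possible case $m>0$, and so $\Lambda>0$. ∎

### 5.2 Amplitude profiles with a triple point

Take the component $x=0$ of (13), with $\gamma=-\sqrt3$. Writing $w=m^2+m+1$, Proposition 2 gives the rational family

$$
X=0,\quad k=1,\quad \eta=\frac{3(m+2)}{2w}-1,\quad d=\frac{3\sqrt3\,m}{2w},\quad b=\sqrt3\,\frac{1+m}{1-m},\quad Y=\frac{\sqrt3(1-m)}{2w},\quad f=\frac{3Y}w. \tag{17}
$$

It is admissible for $(1-\sqrt{33})/4<m<1$. Along it,

$$\Lambda=4m^3+9(2m+1)^2 .$$

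This cubic has signs $-,+,-,+$ at $m=-\infty,-1,-\frac12,0$. It therefore has simple roots $m_-\in(-1,-\frac12)$ and $m_+\in(-\frac12,0)$. The type is $D_5$ at $m_\pm$ and $D_4^-$ between them.

Next let $b=0$. The case $x=1$ was excluded above, so $m=m_0$. By (16), equation (13) becomes

$$x(1+3x)(1-x^2)\rho=0. \tag{18}$$

Its roots other than $x=1$ give Table 1. In each row, the condition $Y>0$ selects $\gamma=-\sqrt3$.

**Table 1.** The triple points of $F=f$ without cubic friction.

| $x$ | $m$ | $X$ | $Y$ | $\eta$ | $k$ | $d$ | $f$ |
|---|---|---|---|---|---|---|---|
| $0$ | $-1$ | $0$ | $\sqrt3$ | $1/2$ | $1$ | $-3\sqrt3/2$ | $3\sqrt3$ |
| $-1/3$ | $4/9$ | $1/\sqrt3$ | $\sqrt3$ | $1$ | $2/3$ | $-5\sqrt3/3$ | $4\sqrt3$ |
| $-1$ | $4$ | $\sqrt3$ | $2\sqrt3$ | $2$ | $4$ | $-3\sqrt3$ | $96\sqrt3$ |

**Theorem 3.** *The exact curve (5) has the following triple points for small $\varepsilon$.*

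*(a) Each triple point of $F=f$, except those with $(x,m)=(0,0)$ or $(0,-\frac12)$, lies on an analytic arc of triple points that persists with a displacement $O(\varepsilon)$. The $D_4^\pm$ points on these arcs are versally unfolded by $(\eta,k,d,b,f)$.*

*(b) There are versally unfolded $D_5$ points within $O(\varepsilon)$ of (17) at $m=m_\pm$.*

*(c) Suppose $\mathcal K$ contains the points of Table 1 in its interior. Then for $b=0$ there are exactly three triple points in $\mathcal K$. They have type $D_4^+$ and lie within $O(\varepsilon)$ of the tabulated values.*

*Proof.* (a) The discriminant of $\Gamma$ in $m$ is

$$(1+3x)(1+15x-30x^2+54x^3-3x^4+27x^5).$$

The quintic factor does not vanish at $-\frac13$, and its derivative is $15(1-2x)^2+3x^2(34-4x+45x^2)>0$. So the discriminant has no multiple real root, and the real curve $\Gamma=0$ is smooth. Since $\Gamma(0,m)=m(2m+1)$, the gradient of $x\Gamma$ vanishes on (13) only at the two excluded points.

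Elsewhere the six equations have rank 6, and the implicit function theorem applies. Each $D_4$ orbit is open among the jets with zero 2-jet. Thus rank 6 is exactly the transversality required in (S3).

(b) Among the jets with zero 2-jet, the $D_5$ orbits are open in the smooth part of the hypersurface where the cubic form has zero discriminant. Along (17), that discriminant is a nonzero multiple of $\Lambda$, which has simple zeros at $m_\pm$. Together with rank 6 this gives transversality, and (S3) applies.

(c) The roots of (18) are simple. Hence the six equations together with $b=0$ have nonzero Jacobian at the three points, and each point has a unique continuation. Compactness excludes any others. ∎

At the third point of Table 1,

$$\Pi=\lambda(\lambda^3+6\lambda^2+24\lambda+48).$$

The cubic factor satisfies the Hurwitz criterion, and the gradient of $\partial_YF$ is nonzero by the rank statement. So Lemma 1 applies, and the metamorphoses near this point involve attracting oscillations.

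### 5.3 Merging three self-intersections into an $A_5$ point

**Theorem 4.** *For small $\varepsilon>0$, the exact curve (5) has a versally unfolded $A_5$ point within $O(\varepsilon)$ of*

$$\eta=1,\quad k=\tfrac34,\quad d=-3,\quad b=0,\quad f=8,\quad X=\tfrac12,\quad Y=2. \tag{19}$$

*Near it, the periodic solutions with $\partial_YF_\varepsilon>0$ are asymptotically stable. Arbitrarily close to it there are:*

- *singular points of each type $A_1,\dots,A_4$;*
- *resonance curves with three self-intersections;*
- *resonance curves with two isolas, each containing an arc of stable solutions.*

*Proof.* Put $y=Y-2$ and $E=\xi^2+1-\Delta$. At the parameter values (19) we have $D=(y-1)/2$, and (7) becomes

$$F-8=(2+y)E^2+y^3,\qquad E=\xi^2+\tfrac12y-\tfrac14y^2 .$$

At the origin $\partial_y^2F=1$. The curve $\partial_yF=0$ is even in $\xi$, and on it

$$y=-2\xi^2+O(\xi^4),\qquad E=-\tfrac32y^2+O(\xi^6),\qquad F-8=-8\xi^6+O(\xi^8).$$

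So the point has type $A_5$, with normal form $y^2-s^6$. Restriction to this curve identifies the local algebra with $\mathbb R[\xi]/(\xi^5)$.

We may differentiate with respect to the parameters at fixed $(\xi,Y)$, since a parameter-dependent change of coordinates does not affect versality. In the local algebra,

$$\partial_kF=Y(4-2E)=8+4y+6y^2,\qquad \partial_dF=D\,\partial_kF=-4+2y-y^2 .$$

Together with $\partial_f(F-f)=-1$, these span the even part.

By (6), the part of $F$ that is odd in $\xi$ is $2Y(1-\beta^2)D\xi$. The odd parts of $\partial_\eta F$ and $\partial_bF$ are therefore $-4YD\xi$ and $4Y^2D\xi$. Since $Y=2-2\xi^2+\dots$ and $D\ne0$, they span $\xi$ and $\xi^3$. Thus the family is versal, and (S3) carries the point over to $F_\varepsilon$.

At (19) we find $\Pi=(1+\lambda)^4-1$, with roots $0$, $-2$ and $-1\pm i$. Since also $\partial_Y^2F\ne0$, Lemma 1 applies.

By versality, every small deformation of $y^2-s^6$ occurs in (5). The deformation $y^2-s^6+\delta s^{n+1}$ has an $A_n$ point for $n=1,\dots,4$. For $\delta>0$, the curve

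$$y^2-(s^3-\delta s)^2=0$$

has three self-intersections. Lowering the level slightly detaches two ovals. Inside each oval $F_\varepsilon<f$, so $\partial_YF_\varepsilon>0$ on an arc of it. ∎

In the original variables, the point (19) is given to leading order by

$$h=H,\quad \kappa=\tfrac34H^2,\quad a=1+3H,\quad J=\tfrac{32}3H^5,\quad \Omega^2=1+\tfrac52H,\quad A^2=\tfrac83H,$$

with $b=O(H)$.

## 6 Summary and discussion

For a tuned absorber, the link between singular points and changes of the periodic motion, observed numerically in [1], holds for the differential equation itself. The four singular points computed there can be compared with the sharp bounds six and seven. The six polynomial equations for a degenerate point reduce to the single equation (13).

Each of the types $A_1,\dots,A_5,D_4,D_5$ occurs. These are all the types that five parameters can unfold versally. The types $D_n$ with $n\ge6$, $E_6$, $E_7$, $E_8$, $A_n$ with $n\geq 8$, and all non-simple singularities do not occur. A triple point with three real branches, or of type $D_5$, requires cubic friction that supplies energy.

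Several questions remain open.

- We have not decided whether $A_6$ or $A_7$ occurs at exceptional parameter values.
- The results are asymptotic, and we give no numerical value for $\varepsilon_0$. The examples of [1], with $a\approx5$ and amplitudes of order one, lie outside the regime (3).
- We have not determined the sign of the $O(\varepsilon)$ correction to $b$ at the $A_5$ point.
- On the family (17), zero is a double root of $\Pi$. Lemma 1 therefore does not decide stability near the two $D_5$ points.
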